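\documentclass[a4paper,10pt]{article}
\usepackage[DIV9]{typearea}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\sy[1]{\mathsf{#1}}
\newcommand\U[1]{\mathcal{U}(#1)}
\newcommand\R{\mathcal{R}}
\newcommand\cut{{\upharpoonright}}
\newcommand\val{\sy{val}}
\newcommand\res{\sy{res}}
\newcommand\spn{\sy{span}}
\newcommand\cx{\sy{cx}}
\newcommand\dat[1]{\underline{#1}}

\title{The Cost of Acyclicity in Term Graph Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Recursion can be implemented by a cycle in a term graph or by unfolding
that cycle on demand. Unfolding a given program may duplicate work. We
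show that this loss cannot be repaired by writing a different program.
A fixed orthogonal system that uses a cyclic rule just once normalises
certain terms of size $N$ in $O(N)$ steps. Every acyclic orthogonal
system needs $\Omega(N\log N)$ steps, under any strategy, to produce the
same finite results, and this bound is attained. We then show that
assignment is no substitute for cycles either: following a path in a
rational term with an acyclic pointer structure of linear size takes
$(\log n)^{\Omega(1)}$ amortised time per edge, however the structure is
updated. Combining the two arguments yields a superlinear lower bound
for running a finite automaton on-line by acyclic graph rewriting. All
bounds are unconditional.
\end{abstract}

\section*{Introduction}

Term graph rewriting comes in two forms. In the \emph{acyclic} form
\cite{plump}, a graph records which subterms of a finite term are
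shared. The \emph{cyclic} form \cite{barendregt,kennaway} also allows a
node to be shared with its own descendants. The difference shows in the
rule $Y\,x \to x\,(Y\,x)$. Its right-hand side can contain a fresh copy
of $Y\,x$ or, as in Turner's implementation \cite{turner}, an edge back
to the redex. The same choice separates \textsf{let} from
\textsf{letrec} in calculi for lazy evaluation \cite{ariola,launchbury}.

Infinitary rewriting explains why both choices have the same meaning.
Kennaway et al.~\cite{kennaway} interpret a step on a cyclic graph as a
possibly infinite term reduction. Bahr \cite{bahr11,bahr12} equips term
graphs themselves with a notion of convergence and proves the resulting
calculus sound and complete for infinitary term rewriting. In his
calculus the acyclic $Y$-rule converges in $\omega$ steps to a graph
with the same unravelling as the result of one cyclic step.

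The purpose of sharing, however, is efficiency, and here the picture is
incomplete. It is easy to give a program that slows down when its cycles
are unfolded. This says nothing about other acyclic programs for the
same task. Bird's circular programs \cite{bird84}, for instance, save
traversals, but a bounded number of traversals costs only a constant
factor. We therefore ask whether cycles are ever \emph{needed} for
asymptotic efficiency. The question matters to any language that keeps
its heap acyclic, for example in order to use reference counting.

The closest earlier result is due to Pippenger \cite{pippenger}. He
exhibits an on-line problem on opaque data that takes linear time in
Lisp with assignment, but time $\Omega(n \log n)$ in strict Lisp without
it. He also shows that no larger gap is possible. This does not answer
our question, as graph rewriting is not strict. Indeed, Bird, Jones and
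de Moor \cite{bjm} solve Pippenger's problem in linear time by lazy
evaluation. We know of no earlier lower bound that separates acyclic
from cyclic graph rewriting.

In this paper we prove three separations.
\begin{enumerate}[(1)]
\item For computing finite approximants of a rational term, acyclicity
  costs a factor of exactly $\Theta(\log N)$
  (Theorem~\ref{thr:normal}). The lower bound concerns plain reduction
  length over a finite signature. It assumes neither on-line behaviour
  nor opaque data.
\item For following a path in a rational term, acyclic pointer
  structures of linear size lose a factor $(\log n)^{\Omega(1)}$, even
  if they may be updated destructively (Theorem~\ref{thr:store}).
\item For the same on-line task, acyclic graph rewriting loses a factor
  $\Omega(\log\log N/\log\log\log N)$ without any restriction on space
  (Theorem~\ref{thr:online}).
\end{enumerate}

The proofs share one idea. The nodes of an acyclic graph can be divided
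into layers that a path never re-enters. A small layer has a short
description, whereas the rational terms that we consider do not. For
(1), we conclude that the description must be paid for again in each of
many layers. For (2) and (3), we conclude that no single layer can carry
a walk very far.

\section{Preliminaries}

We assume the basic notions of term rewriting and follow the notation of
Bahr \cite{bahr11}. Logarithms are to base $2$.

\subsection{Term Graphs}

A \emph{term graph} $g$ consists of labelled nodes, all reachable from a
root. A node $x$ with a $k$-ary label has successors
$\sy{suc}^g_0(x),\dots,\sy{suc}^g_{k-1}(x)$. All graphs in this paper
are finite, and $|g|$ is the number of nodes of $g$. The \emph{depth} of
a node is its distance from the root. We write $g|_x$ for the term graph
rooted in $x$ and $\U g$ for the possibly infinite term to which $g$
unravels. Finite terms are identified with term trees. The
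\emph{truncation} $t\cut d$ of a term $t$ replaces all subterms at depth
$d$ by the constant $\bot$. We write lists with $\sy{nil}$ and an infix
colon.

\subsection{Term Graph Rewriting Systems}

A \emph{rule} \cite{barendregt} is a graph with two roots $l$ and $r$.
Its \emph{left-hand side} is the part reachable from $l$. This part
contains all variables, and $l$ is not a variable. The remaining nodes
are reachable from $r$ and are called \emph{new}. A \emph{step at} a
node $x$ of $g$ requires a matching $\phi$ of the left-hand side with
$\phi(l)=x$. The step adds fresh copies of the new nodes, to which we
extend $\phi$. It then redirects all edges to $x$, and the root if it is
$x$, to $\phi(r)$, and removes the unreachable nodes.

A \emph{term graph rewriting system} (GRS) is a set of rules. It is
\emph{left-linear} if its left-hand sides are trees. We write rules as
term rules, with repeated variables shared. The notation $f^{[x]}(\dots)$
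gives a node the name $x$.

\begin{definition}[acyclic system]\label{def:acyclic}
A rule is \emph{acyclic} if its graph is acyclic and $l$ is not
reachable from $r$. Otherwise it is \emph{cyclic}. An \emph{acyclic
system} is a left-linear GRS with a finite signature and finitely many
rules, all acyclic, in which no left-hand side unifies, after renaming
of variables, with a proper non-variable subterm of a left-hand side.
\end{definition}

The last condition holds for orthogonal systems and for constructor
systems. Rules may overlap at the root, so an acyclic system may be
non-deterministic. It may also be recursive and non-terminating.

An acyclic rule takes an acyclic graph to an acyclic graph, because
$\phi(r)$ reaches only fresh nodes and proper descendants of $x$. The
step removes $x$.

\section{Acyclic Reductions and Stack Programs}

A reduction may work on its redexes in any order. Naming the next redex
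can thus take $\log |g|$ bits, which is too many for a counting
argument. In this section we describe the result of an acyclic reduction
with $O(1)$ bits per step, in such a way that each segment of the
description is meaningful by itself.

\subsection{Stack Programs}

\begin{definition}[stack program]
Fix a finite signature and a bound $b$. A \emph{stack program} is a
finite sequence of instructions that act on a graph, the \emph{heap},
and on an infinite stack of its nodes. Initially, the heap has a single
node $0$ labelled $\bot$, and all stack entries are $0$. The
instructions, for symbols $f$ and numbers $i \le b$, are as follows:
\begin{itemize}
\item $\sy{cons}_f$ replaces the top $\sy{ar}(f)$ entries by a fresh
  $f$-node that has them as successors;
\item $\sy{sel}_i$ replaces the top entry by its $i$-th successor, or by
  $0$ if there is none;
\item $\sy{copy}_i$ pushes a copy of the $i$-th entry from the top;
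\item $\sy{slide}$ removes the entry just below the top.
\end{itemize}
The node created by the $a$-th instruction is called $a$. The
\emph{result} $\res(P)$ of a program $P$ is the term graph rooted in the
final top entry.
\end{definition}

The instruction set is finite, and every edge of the heap leads to a
smaller node.

\begin{lemma}[segments]\label{lem:segment}
Let $P = P_1QP_2$. The nodes created by $Q$ within $P$, with their
labels and the edges among them, are the same up to renumbering as when
$Q$ is run alone.
\end{lemma}
\begin{proof}
Call a node \emph{old} if it exists after $P_1$. By induction along $Q$,
the stack in the run of $Q$ alone is obtained from the stack in the run
of $P$ by replacing all old nodes by $0$. For $\sy{sel}_i$ this uses the
fact that successors of old nodes are old. The other instructions are
immediate. Hence corresponding $\sy{cons}$ instructions create the same
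edges to nodes that are not old.
\end{proof}

\subsection{From Reductions to Stack Programs}

We rearrange a reduction so that each node is evaluated, as far as it
will ever be, as soon as it is created. This is the idea of Hackett and
Hutton's clairvoyant call-by-value evaluation \cite{hackett}. We need it
for arbitrary reductions in an acyclic system.

Fix a reduction $g_0 \to \dots \to g_T$ in an acyclic system, where
$g_0$ is a tree. We assume that fresh nodes are never reused. A node is
\emph{active} if some step of the reduction is performed at it, and
\emph{passive} otherwise.

\begin{lemma}[inspected nodes are passive]\label{lem:passive}
Let $\phi$ be the matching of a step, and $p\ne l$ a non-variable node
of the left-hand side. Then $\phi(p)$ is passive.
\end{lemma}
\begin{proof}
Let $Z$ be the set of all such nodes $\phi(p)$. No earlier step was
performed at a node of $Z$, as it would have removed the node. The
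present step is not at a node of $Z$, by acyclicity. Suppose that a
later step is, and let the first one be at $\phi(p)$. Up to that point
no edge between nodes of $Z$ has been redirected. The unravelling at
$\phi(p)$ is therefore still an instance of the subterm at $p$. It is
also an instance of a left-hand side, contrary to
Definition~\ref{def:acyclic}.
\end{proof}

\begin{proposition}[simulation]\label{prop:sim}
For each acyclic system $\R$ there are an instruction set and a constant
$\kappa$ such that, whenever a term $t$ reduces to $h$ in $T$ steps,
there is a stack program $P$ with $\res(P)\cong h$ and
$|P| \le \kappa(|t|+T)$.
\end{proposition}
\begin{proof}
Let the reduction be $t=g_0\to\dots\to g_T=h$. For each node $x$ that
occurs in it, let $x_0,x_1,\dots$ be the successors of $x$ in the first
graph that contains it. Put $\val(x)=x$ if $x$ is passive, and
$\val(x)=\val(\phi(r))$ if the step at $x$ has the matching $\phi$. This
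is well-founded, since a step at $\phi(r)$ can only come later.
Redirection replaces a node by one of the same value. Hence
\begin{equation}\label{eq:val}
  \val(\sy{suc}_i^{g_j}(x)) = \val(x_i)
  \qquad\text{whenever $x$ is a node of $g_j$.}
\end{equation}
Let $W$ be the graph on the passive nodes with
$\sy{suc}^W_i(x)=\val(x_i)$. All nodes of $h$ are passive, and its root
is the value of the root of $t$. By \eqref{eq:val}, $h$ is the subgraph
of $W$ rooted in that value.

Consider a step at $x$ with matching $\phi$, and a node $p$ at position
$i\cdot\pi$ of the left-hand side. We claim that
\begin{equation}\label{eq:match}
  \text{the path $\pi$ leads in $W$ from $\val(x_i)$ to $\val(\phi(p))$.}
\end{equation}
For empty $\pi$ this is \eqref{eq:val}. Otherwise, the parent $p'$ of
$p$ is neither $l$ nor a variable. By Lemma~\ref{lem:passive},
$\val(\phi(p'))=\phi(p')$, and the claim follows from the induction
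hypothesis and \eqref{eq:val}.

Let $D(x)$ consist of $x$ and, if $x$ is active, of the sets $D(y)$ for
all nodes $y$ created by the step at $x$. These sets $D(y)$ are
disjoint. By induction on $|D(x)|$ we construct a program $P_x$ with the
following property. Suppose that the heap, apart from $0$, is a
successor-closed part of $W$ disjoint from $D(x)$, and that the top
entries of the stack are $\val(x_0),\val(x_1),\dots$. Then $P_x$
replaces these entries by $\val(x)$. It adds the passive nodes of $D(x)$
to the heap, which remains a successor-closed part of $W$.

If $x$ is passive with label $f$, then $P_x=\sy{cons}_f$. If $x$ is
active, then $P_x$ has three parts.
\begin{enumerate}[(i)]
\item For each node $p\neq l$ of the left-hand side, it pushes
  $\val(\phi(p))$. By \eqref{eq:match}, this takes one $\sy{copy}$
  and some $\sy{sel}$ instructions.
\item It goes through the nodes $y$ created by the step, successors
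  first. As the rule is acyclic, the values of the successors of $y$ are
  already on the stack. It copies them to the top and runs $P_y$.
\item It copies $\val(\phi(r))=\val(x)$ to the top, and slides away the
  intermediate entries and the arguments.
\end{enumerate}
Apart from the programs $P_y$, the number of instructions and their
indices are bounded in terms of $\R$. Thus $|P_x|=O(|D(x)|)$.

Finally, let $P$ be the concatenation of the programs $P_x$ for the
nodes $x$ of the tree $t$ in post-order. It leaves the value of the root
on the stack. Its length is linear in the number of nodes that occur in
the reduction, which is $O(|t|+T)$.
\end{proof}

\section{Approximating Rational Terms}

We now consider the task of building a term graph that agrees with a
rational term up to depth $d$. In the usual metric on terms, this means
approximating it within distance $2^{-d}$.

\subsection{The Lower Bound}

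Fix an instruction set. Let $\cx_d(t)$ be the least length of a stack
program $P$ with $\U{\res(P)}\cut d = t\cut d$, or $\infty$ if there is
none. The following lemma says that different ranges of depths must be
paid for separately, even if they look alike.

\begin{lemma}[superadditivity]\label{lem:super}
Let $t$ be a term without nullary symbols and $d\ge e\ge1$. Then
\[
  \cx_d(t) \ \ge\ \lfloor d/e\rfloor\cdot\min\nolimits_\pi \cx_e(t|_\pi),
\]
where $\pi$ ranges over the positions of $t$.
\end{lemma}
\begin{proof}
Let $h=\res(P)$ with $\U h\cut d=t\cut d$, and let
$q=\lfloor d/e\rfloor$. For $j\le q$, let $a_j$ be the least node of $h$
of depth at most $je$.

Let $j<q$, and let $x$ be reachable from $a_j$ in fewer than $e$ steps.
Then $x\le a_j$. The depth of $x$ is less than $(j+1)e\le d$, so $x$ has
a successor. This successor is smaller than $x$ and has depth at most
$(j+1)e$. Hence $a_{j+1}<x\le a_j$.

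Let $Q_j$ consist of the instructions $a_{j+1}+1,\dots,a_j$ of $P$. It
creates all these nodes $x$, and its last instruction creates $a_j$. By
Lemma~\ref{lem:segment},
\[
  \U{\res(Q_j)}\cut e = \U{h|_{a_j}}\cut e = (t|_\pi)\cut e,
\]
where $\pi$ is a shortest path from the root to $a_j$. The $q$ segments
$Q_j$ are disjoint, and the inequality follows.
\end{proof}

We therefore look for rational terms in which every subterm carries much
information near its root.

\begin{definition}[ring]
Let $m\ge3$, $V=\{0,1\}^m$ and $N=m^22^m$. For a tuple
$\sigma=(\sigma_0,\dots,\sigma_{m-1})$ of functions $V\to V$, the
\emph{ring} $g_\sigma$ has the nodes $\mathbb Z_m\times V$ and the root
$(0,0^m)$. For $b\in\{0,1\}$ and $u\in\{0,1\}^{m-1}$, the node $(i,bu)$
has the ternary label $f_b$ and the successors
\[
  (i+1,u0),\qquad (i+1,u1),\qquad (i+1,\sigma_i(bu)).
\]
\end{definition}

There are exactly $2^N$ such tuples. Read as a path, a word $v\in V$
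leads from any node $(i,u)$ to $(i,v)$. In particular, all nodes are
reachable.

\begin{lemma}[reading off a ring]\label{lem:read}
For each node $(i,u)$, the tuple $\sigma$ is determined by $i$ and
$\U{g_\sigma|_{(i,u)}}\cut 3m$.
\end{lemma}
\begin{proof}
Let $0\le j,j'<m$ and $v\in V$. The path $0^j\,v\,2$ leads to
$(i+j+1,\sigma_{i+j}(v))$, with indices modulo $m$. The label at the end
of $0^j\,v\,2\,0^{j'}$ thus shows bit number $j'$ of $\sigma_{i+j}(v)$.
This path has length at most $3m-1$.
\end{proof}

\begin{proposition}\label{prop:lower}
For each acyclic system there is an $\varepsilon>0$ such that the
following holds for each $m$ and all but a fraction $m2^{-N/2}$ of the
tuples $\sigma$. If $d\ge3m$ and a term $t$ reduces in $T$ steps to $h$
with $\U h\cut d=\U{g_\sigma}\cut d$, then
$|t|+T\ge\varepsilon Nd/m$.
\end{proposition}
\begin{proof}
Let the instruction set from Proposition~\ref{prop:sim} have $B$
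elements, and put $D=N/(2\log(B+1))$. There are at most
$(B+1)^D=2^{N/2}$ programs of length at most $D$. By
Lemma~\ref{lem:read}, there are thus at most $m2^{N/2}$ tuples $\sigma$
such that $\U{g_\sigma}$ has a subterm $s$ with $\cx_{3m}(s)\le D$. For
all other tuples, Proposition~\ref{prop:sim} and Lemma~\ref{lem:super}
give $\kappa(|t|+T)\ge\lfloor d/3m\rfloor D\ge dD/6m$.
\end{proof}

\subsection{The Upper Bound}

We encode layer $i$ of a ring by a complete binary tree $t_i$ of depth
$m$, built with the symbol $\sy{node}$. At position $bu$ it holds
$\sy{leaf}(f_b(u0,u1,\sigma_i(bu)))$, where words are written as lists
of bits. The input term
\[
  t_\sigma=\sy{main}(t_0,\ t_0:\dots:t_{m-1}:\sy{nil})
\]
has size $\Theta(N)$.

Bird, Jones and de Moor \cite{bjm} pay for a permutation only once, by
applying it to lazy streams. We wire up streams in the same way and, in
addition, feed the outputs of the wiring back into its inputs.

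\begin{definition}[the system $\R_{\sy{fix}}$]
The GRS $\R_{\sy{fix}}$ has the following rules, for $b\in\{0,1\}$:
\begin{align*}
 \sy{main}(t,l)&\to\sy{nth}(l,\sy{first}(\sy{fix}(t,l)))\\
 \sy{fix}^{[x]}(t,l)&\to\sy{delay}(t,\sy{layers}(l,x))\\
 \sy{delay}(\sy{node}(s,t),y)&\to
   \sy{node}(\sy{delay}(s,\sy{sub}_0(y)),\sy{delay}(t,\sy{sub}_1(y)))\\
 \sy{delay}(\sy{leaf}(z),y)&\to\sy{leaf}(\bot:\sy{get}(y))\\
 \sy{wire}(\sy{node}(s,t),y)&\to\sy{node}(\sy{wire}(s,y),\sy{wire}(t,y))\\
 \sy{wire}(\sy{leaf}(f_b(u,v,w)),y)&\to
   \sy{leaf}(\sy{zip}_b(\sy{look}(u,y),\sy{look}(v,y),\sy{look}(w,y)))\\
 \sy{zip}_b(x:x',\,y:y',\,z:z')&\to f_b(x,y,z):\sy{zip}_b(x',y',z')
\end{align*}
\begin{align*}
 \sy{layers}(\sy{nil},y)&\to y &
 \sy{layers}(t:l,y)&\to\sy{wire}(t,\sy{layers}(l,y))\\
 \sy{look}(\sy{nil},y)&\to\sy{get}(y) &
 \sy{look}(b:u,y)&\to\sy{look}(u,\sy{sub}_b(y))\\
 \sy{get}(\sy{leaf}(x))&\to x &
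 \sy{sub}_b(\sy{node}(x_0,x_1))&\to x_b\\
 \sy{first}(\sy{leaf}(x))&\to x &
 \sy{first}(\sy{node}(x,y))&\to\sy{first}(x)\\
 \sy{nth}(\sy{nil},x:y)&\to x &
 \sy{nth}(t:l,x:y)&\to\sy{nth}(l,y)
\end{align*}
\end{definition}

This is an orthogonal constructor system. Its only cyclic rule is the
one for $\sy{fix}$, a first-order version of the cyclic $Y$-rule.

\begin{proposition}\label{prop:upper}
In $\R_{\sy{fix}}$, the term $t_\sigma$ reduces in $O(N)$ steps to a
normal form that unravels to $\U{g_\sigma}\cut m^2$. The cyclic rule is
used once.
\end{proposition}
\begin{proof}
We describe a reduction, skipping any step whose redex has become
unreachable. First contract $\sy{main}$ and $\sy{fix}$, and then all
redexes of $\sy{delay}$, $\sy{layers}$ and $\sy{wire}$. These inspect
only the input, and they build $m+1$ complete binary trees in $O(m2^m)$
steps. Next contract all redexes of $\sy{look}$, $\sy{sub}_b$,
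$\sy{get}$ and $\sy{first}$. There are $O(m2^m)$ accesses to the trees,
each taking $O(m)$ steps. The root is now an $\sy{nth}$-node. Its
arguments are a list of length $m$ and the node $z_{m,0^m}$ of the graph
given by
\[
  z_{m,v}=\bot:z_{0,v},\qquad
  z_{i,bu}=\sy{zip}_b(z_{i+1,u0},\,z_{i+1,u1},\,z_{i+1,\sigma_i(bu)})
  \quad(i<m).
\]

We regard each $z_{i,v}$ as a list whose cells, numbered from $0$, are
produced one by one. For $j=0,\dots,m-1$, and within this for
$i=m-1,\dots,0$, contract the $\sy{zip}$-node at the end of each list
$z_{i,v}$. Its arguments are the $j$-th cells of three lists of layer
$i+1$. These cells exist. For $i<m-1$ they have just been produced. For
$i=m-1$ they are initial cells if $j=0$, and $(j-1)$-th cells of layer
$0$ otherwise. Induction in the same order shows that the head of the
$j$-th cell of $z_{i,v}$ unravels to
\[
  \U{g_\sigma|_{(i\bmod m,\,v)}}\cut(jm+m-i).
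\]
This phase has at most $m\cdot m\cdot2^m=N$ steps. Finally, $m+1$ steps
of $\sy{nth}$ select the head of the $m$-th cell of $z_{m,0^m}$. It
contains only the symbols $f_0$, $f_1$ and $\bot$, so it is a normal
form.
\end{proof}

We can now determine the cost of acyclicity for this task.

\begin{theorem}[cost of acyclic normalisation]\label{thr:normal}
Let $s_\sigma$ be the finite term $\U{g_\sigma}\cut m^2$.
\begin{enumerate}[(i)]
\item In the orthogonal system $\R_{\sy{fix}}$, every $t_\sigma$ reduces
  in $O(N)$ steps, one of them cyclic, to a normal form that unravels to
  $s_\sigma$.
\item In every acyclic system, for all but a fraction $m2^{-N/2}$ of the
  tuples $\sigma$, every reduction from a term of size $O(N)$ to a term
  graph that unravels to $s_\sigma$ has length $\Omega(N\log N)$.
\item In some orthogonal acyclic system, every $t_\sigma$ reduces to
  such a term graph in $O(N\log N)$ steps.
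\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is Proposition~\ref{prop:upper}. Part (ii) is
Proposition~\ref{prop:lower} for $d=m^2$, since $m=\Theta(\log N)$. For
(iii), delete the rule for $\sy{fix}$, write $f_b$ for $\sy{zip}_b$ in
the rule for $\sy{wire}$, and replace the rule for $\sy{main}$ by
\begin{gather*}
 \sy{main}(t,l)\to\sy{first}(\sy{iter}(l,t,l)),\\
 \sy{iter}(\sy{nil},t,l)\to\sy{zero}(t),\qquad
 \sy{iter}(x:y,t,l)\to\sy{layers}(l,\sy{iter}(y,t,l)),\\
 \sy{zero}(\sy{leaf}(x))\to\sy{leaf}(\bot),\qquad
 \sy{zero}(\sy{node}(s,t))\to\sy{node}(\sy{zero}(s),\sy{zero}(t)).
\end{gather*}
Each of the $m$ calls of $\sy{layers}$ made by $\sy{iter}$ costs $O(N)$
steps. It turns the table of the depth-$jm$ truncations at the nodes
$(0,v)$ into the table of their depth-$(j+1)m$ truncations.
\end{proof}

\section{Walks and Layered Graphs}

The terms $s_\sigma$ are exponentially large and can only be produced in
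shared form. We turn to a task whose output is a plain list: given a
path in a cyclic graph, report the data stored along it. This section
proves the combinatorial statement behind both of our lower bounds for
that task.

\subsection{Random Automata}

Let $n=2^\ell$ be sufficiently large, and put
\[
  V=\{0,1\}^\ell,\qquad r=\lfloor\sqrt\ell\rfloor,\qquad
  \mu=\lceil\log\ell\rceil,\qquad k=768.
\]
Let $J$ be the $V\times V$ matrix with all entries $1/n$, and let
$\|\cdot\|$ denote the Euclidean norm and its operator norm. We use the
following form of the existence of expanders.

\begin{theorem}[{\cite[Theorem~1.1]{mss}}]
For each $q\ge3$ there are $n\times n$ permutation matrices
$P_1,\dots,P_q$ with $\|P_1+\dots+P_q-qJ\|\le2\sqrt{q-1}$.
\end{theorem}

Taking $q=256$, we fix permutations $\tau_1,\dots,\tau_{256}$ of $V$
whose average matrix $M_\tau$ satisfies $\|M_\tau-J\|\le1/8$.

From now on, $\sigma=(\sigma_1,\dots,\sigma_k)$ is a tuple of
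permutations of $V$. It defines an automaton with state set $V$ over the
fixed alphabet $A=\{1,\dots,k\}\times\{1,\dots,256\}$ by
\[
  v\cdot(i,j)=\tau_j(\sigma_i(v)).
\]
We say that this transition \emph{uses the entry} $(v,i)$ of $\sigma$. A
\emph{walk} of length $\gamma$ is a pair $(v,w)\in V\times A^\gamma$.
Walks carry the uniform distribution. For $C\subseteq V\times V$, let
$p_\gamma(C)$ be the probability that $(v,v\cdot w)\in C$. A property
holds for \emph{almost all} $\sigma$ if the fraction of exceptions tends
to $0$ as $n$ grows.

\begin{lemma}[expansion]\label{lem:expand}
For every $\sigma$ the following holds.
\begin{enumerate}[(i)]
\item For all $v,v'$, the probability over $w\in A^\gamma$ that
  $v\cdot w=v'$ differs from $1/n$ by at most $8^{-\gamma}$.
\item If $E$ is a set of at most $kn/64$ entries, then a walk of length
  $\gamma$ uses only entries in $E$ with probability at most
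  $4^{-\gamma}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The transition matrix is $M=M_\sigma M_\tau$, where $M_\sigma$ is
the average matrix of $\sigma$. We have $M-J=M_\sigma(M_\tau-J)$ and
$M^\gamma-J=(M-J)^\gamma$. Hence $\|M^\gamma-J\|\le8^{-\gamma}$.

(ii) Let $S$ be the part of $M_\sigma$ contributed by $E$, so that
$\|S\|\le1$. The probability in question is
$\frac1n\mathbf1^{\mathsf T}(SM_\tau)^\gamma\mathbf1
\le\|SM_\tau\|^\gamma$. The coordinates of $S\mathbf1$ lie in $[0,1]$
and have mean at most $1/64$. Thus $\|SJ\|=\|S\mathbf1\|/\sqrt n\le1/8$,
and $\|SM_\tau\|\le\|SJ\|+\|M_\tau-J\|\le1/4$.
\end{proof}

\subsection{Sketches}

We next show that a graph with a short description cannot predict where
a walk ends, even if the graph is chosen with knowledge of $\sigma$.

\begin{definition}[catalogue, sketch]
A \emph{catalogue} is a set of at most $n^{3n}$ directed graphs, each
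with out-degree at most $2$ and at most $n\ell$ nodes. For each member
we fix a partition of its nodes into at most $\ell$ \emph{blocks} of
size at most $n$.

A \emph{sketch} consists of a member $I$ of the catalogue, two blocks
$X,X'$ of $I$, and functions $\psi\colon X\to V$ and
$\psi'\colon X'\to V$. Its \emph{relation} consists of the pairs
$(\psi(x),\psi'(x'))$ such that some node of $I$ reaches both $x$ and
$x'$ in at most $r$ steps.
\end{definition}

There are at most $\ell^2n^{5n}$ sketches. The relation of a sketch has
at most $n\ell4^{r+1}\le8^rn$ pairs.

\begin{lemma}[sketches miss long walks]\label{lem:sketch}
Fix a catalogue. For almost all $\sigma$, the relation $C$ of every
sketch satisfies $p_\gamma(C)\le2^{-\gamma}+2^{-r}$ for all
$\gamma\ge1$.
\end{lemma}
\begin{proof}
For $\gamma\ge2r$, Lemma~\ref{lem:expand}(i) gives
$p_\gamma(C)\le8^r(8^{-\gamma}+1/n)\le2^{-\gamma}+2^{-r}$. Suppose that
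$\sigma$ violates the inequality for some sketch and some $\gamma<2r$.
We construct a short description of $\sigma$.

Obtain $C'$ from $C$ by deleting all pairs whose first component occurs
in more than $16^r$ pairs as first component. This affects a fraction of
at most $2^{-r}$ of the states, so $p_\gamma(C')>2^{-\gamma}$. Let
$\mathcal W_0$ be the set of walks $(v,w)$ of length $\gamma$ with
$(v,v\cdot w)\in C'$.

We choose entries $e_0,\dots,e_{6n-1}$ one after the other. Suppose that
$\mathcal W_j$ has probability greater than $4^{-\gamma}$. By
Lemma~\ref{lem:expand}(ii), its walks together use more than $kn/64=12n$
entries. Each walk uses at most $\gamma$ entries. So there is an entry
$e_j$ that is used by some walk of $\mathcal W_j$, but by at most a
fraction $\gamma/12n$ of them. Let $\mathcal W_{j+1}$ consist of the
walks of $\mathcal W_j$ that avoid $e_j$. Since $1-x\ge4^{-x}$ for
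$0\le x\le1/2$, the probability of $\mathcal W_{j+1}$ exceeds
\[
  2^{-\gamma}(1-\gamma/12n)^{6n}\ \ge\ 2^{-\gamma}4^{-\gamma/2}
  \ =\ 4^{-\gamma}.
\]
The choice can therefore be made $6n$ times. The entries $e_j$ are
distinct, and $e_j$ is used by a walk $(v,w)\in\mathcal W_0$ that avoids
$e_0,\dots,e_{j-1}$.

The description of $\sigma$ consists of the sketch, the number $\gamma$,
the set of chosen entries, the values $\sigma_i(u)$ of all other entries
$(u,i)$, and a \emph{hint} for each $e_j$. The hint gives the word $w$,
the first and the last time at which the walk uses $e_j$, and the rank
of $v\cdot w$ among the at most $16^r$ states related to $v$ by $C'$.
There are $2^{O(r)}$ possible hints.

The hint for $e_j=(u,i)$ determines $\sigma_i(u)$ once the values of the
other entries on its walk are known. Indeed, all transitions are
permutations and can be followed backwards. Going backwards from $u$
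along the part before the first use of $e_j$, we find $v$. The rank then
gives $v\cdot w$. Going backwards from there to the last use of $e_j$,
we find $\sigma_i(u)$. To decode $\sigma$, we repeatedly apply any hint
for which this procedure can be completed with the known values. The
outcome is then correct, and the hint of the unknown $e_j$ with the
largest $j$ always qualifies.

The number of violating tuples is thus at most
\[
  \ell^2n^{5n}\cdot2r\cdot2^{kn}\cdot n^{(k-6)n}\cdot2^{O(rn)}
  = n^{(k-1+o(1))n},
\]
out of $(n!)^k=n^{(k-o(1))n}$.
\end{proof}

\subsection{Spans}

With each state $v$ we associate a \emph{datum} $\dat v$, and we
consider graphs in which some leaves carry data.

\begin{definition}[span, layered graph]
For a graph $H$ and a set $X\subseteq V$, let $\spn_H(X)$ be the least
number of nodes of a subtree of $H$ that has, for each $v\in X$, a leaf
carrying $\dat v$. The subtree may be rooted anywhere, and its edges
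point away from its root. If there is no such subtree, the span is
$\infty$.

An acyclic graph $H$ of out-degree at most $2$ is \emph{$c$-layered}
over a catalogue if its nodes can be divided into at most $c$ linearly
ordered \emph{layers} such that no edge leads to a higher layer, and
each layer induces a directed graph isomorphic to a member of the
catalogue.
\end{definition}

The edges between different layers are otherwise unrestricted, so a
layered graph may well contain a full description of $\sigma$. Moreover,
a tree that collects the data of a walk need not resemble the walk. The
following proof deals with this by examining the tree at $c+1$ scales,
two of which must fall into the same layer.

\begin{proposition}[walks have large spans]\label{prop:span}
Fix a catalogue. For almost all $\sigma$ the following holds. Let $c,s$
be positive integers with
\begin{equation}\label{eq:cs}
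  \mu\,(128c^3s)^{c+1}\le r,
\end{equation}
let $H$ be $c$-layered, and let $v\in V$. Let $X$ be the set of states
entered when a uniformly random word of length $2\ell$ is read from $v$.
Then the expectation of $\spn_H(X)$ is at least $s\ell/4$.
\end{proposition}
\begin{proof}
Let $\sigma$ be as in Lemma~\ref{lem:sketch}. By
Lemma~\ref{lem:expand}(i), every state has probability at least $1/2n$
after the first $\ell$ letters. It therefore suffices to consider the
states $v_1,\dots,v_\ell$ entered by a uniformly random walk of length
$\ell$, and to show that their span is at most $s\ell$ with probability
at most $1/2$. For $0\le j\le c$, put
\[
  \theta_j=\mu(128c^3s)^j,\qquad \lambda_j=4cs\,\theta_j.
\]
From \eqref{eq:cs} we obtain $c\le\ell$, $5cs\,\theta_c\le r\le\ell$,
and $\lambda_j\le r/4$ for $j<c$.

\emph{Coincidences are rare.} A word $\pi\in\{0,1\}^*$ defines a
function $\psi_\pi$ from the nodes of $H$ to $V$. If the path $\pi$ from
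$x$ ends in a leaf carrying $\dat u$, then $\psi_\pi(x)=u$. Otherwise
$\psi_\pi(x)=0^\ell$. A \emph{$j$-sketch} is a sketch that consists of a
layer of $H$, two of its blocks, and the restrictions of two functions
$\psi_\pi,\psi_{\pi'}$ with $|\pi|,|\pi'|\le\lambda_j$. There are at
most $c\ell^24^{\lambda_j+1}$ of them, and they do not depend on the
walk.

A \emph{coincidence} is a triple $(j,i,i')$ with $j<c$ and
$i'\ge i+4\lambda_j$ such that $(v_i,v_{i'})$ lies in the relation of a
$j$-sketch. Each $v_i$ is uniformly distributed. By
Lemma~\ref{lem:sketch}, the expected number of coincidences is at most
\[
  \ell\sum_{j<c}c\ell^24^{\lambda_j+1}
     \bigl(2\cdot2^{-4\lambda_j}+\ell2^{-r}\bigr)
  \ \le\ \ell\,\bigl(8\ell^{-4}+4\ell^52^{-r/2}\bigr)
  \ <\ \frac{\ell}{8c}.
\]
Here we used $4^{\lambda_j}\ge4^{4\mu}\ge\ell^8$,
$4^{\lambda_j}\le2^{r/2}$ and $c\le\ell$. By Markov's inequality, it
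remains to show that a span of at most $s\ell$ forces at least $\ell/4c$
coincidences.

\emph{Choice of a scale.} Take a subtree with at most $s\ell$ nodes that
witnesses the span. Attach each index $i\in\{1,\dots,\ell\}$ to a leaf
of it that carries $\dat{v_i}$. The \emph{weight} of a node is the
number of indices attached at or below it in the tree. Let $x_j(i)$ be
the lowest node of weight at least $\theta_j$ on the branch of $i$, and
let $d_j(i)$ be its distance from the leaf of $i$. The sum
$\sum_id_j(i)$ equals the total weight of the nodes of weight less than
$\theta_j$, which is at most $s\ell\theta_j$. Hence, for each $j$, at
most $\ell/4c$ indices have $d_j(i)>\lambda_j$.

The nodes $x_0(i),\dots,x_c(i)$ lie in this order on one branch. As
there are at most $c$ layers, two consecutive ones lie in the same
layer. So we can fix $j<c$ such that $x_j(i)$ and $x_{j+1}(i)$ lie in
the same layer for at least $\ell/c$ indices $i$. Call such an index
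\emph{good} if also $d_j(i)\le\lambda_j$ and
$d_{j+1}(i)\le\lambda_{j+1}$. At least $\ell/2c$ indices are good.

\emph{Finding coincidences.} Write $\theta=\theta_{j+1}$. The nodes of
weight at least $\theta$ form a tree with at most $\ell/\theta$ leaves.
Divide it into at most $\ell/\theta$ descending paths. Cutting these
wherever the layer changes gives at most $c\ell/\theta$ paths. At most
$\ell/\theta$ further cuts leave no path with more than $s\theta$ nodes.
We obtain at most $2c\ell/\theta$ \emph{pieces}, each within one layer.

Group the good indices $i$ by the piece that contains $x_{j+1}(i)$. In
each group, all but the last $4\lambda_j=\theta/8c^2$ indices $i$ have a
partner $i'\ge i+4\lambda_j$ in the same group. The number of indices
with a partner is therefore at least
\[
  \frac{\ell}{2c}-\frac{2c\ell}{\theta}\cdot\frac{\theta}{8c^2}
  =\frac{\ell}{4c}.
\]
Let $i'$ be a partner of $i$. The top node of their piece reaches both
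$x_j(i)$ and $x_j(i')$ in at most $s\theta+\lambda_{j+1}\le r$ steps.
These three nodes lie in one layer, and hence so do the paths between
them. Moreover, $x_j(i)$ and $x_j(i')$ reach leaves carrying $\dat{v_i}$
and $\dat{v_{i'}}$ in at most $\lambda_j$ steps. Thus $(j,i,i')$ is a
coincidence.
\end{proof}

\section{Navigating Rational Terms}

The automaton given by $\sigma$ is a cyclic term graph $h_\sigma$ with
$2n$ nodes. Each state $v$ is a node with a label $f$ of arity $|A|+1$.
Its successors are a leaf $\dat v$ and the states $v\cdot a$ for
$a\in A$. The root is $v_0=0^\ell$.

To \emph{navigate} $\U{h_\sigma}$ means to receive letters
$a_1,a_2,\dots$ one at a time, and to answer $a_i$ with the datum of
$v_i=v_{i-1}\cdot a_i$. As in Pippenger's work \cite{pippenger}, data
are opaque: they can be passed around but not created.

\subsection{Acyclic Stores with Assignment}

We use the pointer model for reporting problems \cite{chazelle},
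extended by updates.

\begin{definition}[navigator]
A \emph{navigator} for $\sigma$ maintains a \emph{store}, a graph of
out-degree at most $2$ with a fixed root in which some leaves carry
data. On receiving $a_i$, it performs a \emph{round}. It visits the root
and may visit any successor of a node visited in this round. It may
create nodes without data, which count as visited. It may delete edges,
and insert edges between nodes visited in this round. It must visit a
leaf carrying $\dat{v_i}$. The \emph{cost} of the round is the number of
visited nodes. Unreachable nodes are discarded. The navigator is
\emph{acyclic} if its store is acyclic initially and after each round.
\end{definition}

The initial store may depend arbitrarily on $\sigma$, and all other
computation is free. With cycles, $O(n)$ nodes and constant cost per
round suffice: represent $h_\sigma$ with binary nodes and let the root
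point to the current state.

\begin{theorem}[cost of acyclic stores]\label{thr:store}
For almost all $\sigma$ the following holds, where letters are uniformly
random and costs are averaged over any $2\log n$ consecutive rounds.
\begin{enumerate}[(i)]
\item For each fixed integer $c$, an acyclic navigator with at most $cn$
  nodes has expected cost $\Omega((\log n)^{1/(2c+3)})$ per round.
\item An acyclic navigator with constant expected cost per round needs
  $\Omega(n\log\log n/\log\log\log n)$ nodes.
\end{enumerate}
\end{theorem}
\begin{proof}
Take as catalogue all graphs of out-degree at most $2$ on the node sets
$\{1,\dots,n'\}$ with $n'\le n$. There are at most
$n(n+1)^{2n}\le n^{3n}$ of them. An acyclic store with at most $cn$
nodes is $c$-layered, as we can cut a topological order into $c$
segments.

Fix the first $i$ letters, and let $H$ be the store after round $i$.
Every edge inserted later points to a node that has been visited since
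round $i$. So a node of $H$ other than the root, when first visited
after round $i$, is reached along an edge of $H$ from a node visited
before. The nodes of $H$ visited in the next $2\ell$ rounds therefore
span a subtree of $H$, and this subtree contains the data reported in
those rounds. By Proposition~\ref{prop:span}, the expected cost per
round is at least $s/8$ whenever $c$ and $s$ satisfy \eqref{eq:cs}.

For fixed $c$, we can take $s=\Omega((r/\mu)^{1/(c+1)})$, which gives
(i). If the cost is constant, then \eqref{eq:cs} fails for some constant
$s$. Hence $c\log c=\Omega(\log\ell)$, which gives (ii).
\end{proof}

\subsection{On-line Rewriting}

For rewriting we can drop the bound on space, since
Proposition~\ref{prop:sim} provides layers with short descriptions. We
treat the data and a hole $\Box$ as constants that occur in no rule.

\begin{definition}[on-line evaluation]
Let $t$ be a term with one occurrence of $\Box$. For
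$w=a_1\dots a_i$, let $t[w]$ be $t$ with $a_1:\dots:a_i:\Box$ in place
of $\Box$. An \emph{on-line evaluation} of $\sigma$ from $t$ assigns to
each such $w$ a reduction $S_w$ from $t[w]$ to a term graph $g_w$ of the
form $\dat{v_1}:\dots:\dat{v_i}:g'$, such that $S_{wa}$ begins with the
steps of $S_w$ for each letter $a$.
\end{definition}

The steps may be performed anywhere in the graph. The next lemma shows
that this freedom does not help to gather data.

\begin{lemma}[steps reduce spans slowly]\label{lem:step}
For each acyclic system there is a constant $\kappa'$ such that
$\spn_g(X)\le\spn_h(X)+\kappa'$ for every step $g\to h$ between acyclic
graphs and every $X\subseteq V$.
\end{lemma}
\begin{proof}
Let the step be at $x$, and let $Z$ be the image of the left-hand side.
Take a subtree of $h$ that witnesses $\spn_h(X)$, and let $Y$ be the set
of its nodes that belong to $g$. All its data lie in $Y$. A path in $h$
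can enter the fresh nodes only by a redirected edge, and can leave them
only into $Z$. A redirected edge ends in a fresh node or in $Z$. In $g$
that edge ends in $x$, from which all of $Z$ is reachable within $Z$.
Consequently, all of $Y$ is reachable in $g$ within $Y\cup Z$, either
from the root of the subtree or, if that root is fresh, from $x$. The
size of $Z$ is bounded by that of the largest left-hand side.
\end{proof}

\begin{theorem}[cost of acyclic on-line rewriting]\label{thr:online}
Let $N=n\log n$.
\begin{enumerate}[(i)]
\item In some finite orthogonal GRS, every $\sigma$ has an on-line
  evaluation from a term of size $O(N)$ with $|S_w|=O(N+|w|)$.
\item In every acyclic system, for almost all $\sigma$, every on-line
  evaluation from a term of size $O(N)$ satisfies
  $|S_w|=\Omega(N\log\log N/\log\log\log N)$ for some $w$ of length $N$.
\end{enumerate}
\end{theorem}
\begin{proof}
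(i) Number the letters $1,\dots,q$. Let $t_0$ be the complete binary
tree that holds $\sy{leaf}(f(\dat v,v\cdot1,\dots,v\cdot q))$ at
position $v$, where states are written as lists of bits. Use the rules
for $\sy{look}$, $\sy{sub}_b$, $\sy{get}$ and $\sy{first}$ together with
the following ones, for $1\le a\le q$:
\begin{align*}
 \sy{tie}^{[x]}(t)&\to\sy{link}(t,x)\\
 \sy{link}(\sy{node}(s,t),y)&\to\sy{node}(\sy{link}(s,y),\sy{link}(t,y))\\
 \sy{link}(\sy{leaf}(f(z,u_1,\dots,u_q)),y)&\to
   \sy{leaf}(f(z,\sy{look}(u_1,y),\dots,\sy{look}(u_q,y)))\\
 \sy{walk}(f(z,x_1,\dots,x_q),\,a:w)&\to\sy{out}(x_a):\sy{walk}(x_a,w)\\
 \sy{out}(f(z,x_1,\dots,x_q))&\to z
\end{align*}
The term $\sy{walk}(\sy{first}(\sy{tie}(t_0)),\Box)$ reduces in $O(N)$
steps to $\sy{walk}(h_\sigma,\Box)$. Each letter then takes two steps.

(ii) Apply Proposition~\ref{prop:sim}, counting the data and $\Box$ as a
single additional constant. This does not affect the shape of any graph.
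Let $B$ be the number of instructions, $b\ge2$ a bound on the arities,
and $D=\lfloor N/(b\log(B+1))\rfloor$. To \emph{binarise} a graph,
replace each node with more than two successors by a chain of at most
$b$ binary nodes. For each program of length at most $D$, binarise its
heap and delete the node $0$. This yields at most $(B+1)^D\le n^n$
graphs with at most $n\ell$ nodes each. We take them as the catalogue,
and let $\sigma$ be as in Proposition~\ref{prop:span}.

Put $\eta=\varepsilon\log\ell/\log\log\ell$ for a small constant
$\varepsilon>0$, and suppose that $|S_w|\le\eta N$ for all $w$ of length
$N$. Then each $g_w$ with $|w|\le N$ is the result of a stack program of
length $O(\eta N)$. Let $H_w$ be the binarised heap of this program,
without the unused node $0$ and with the data restored. Cut the program
into segments of length at most $D$. By Lemma~\ref{lem:segment}, $H_w$
is $c$-layered with $c=O(\eta)$. For $s=\lceil\eta^2\rceil$, the
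logarithm of the left-hand side of \eqref{eq:cs} is
$\log\mu+O(\eta\log\eta)$. Hence \eqref{eq:cs} holds if $\varepsilon$ is
small enough.

Divide a random word of length $N$ into $n/2$ parts of length $2\ell$.
Let $w'$ be one part, $w$ the prefix before it, and $X$ the set of
states entered during $w'$. In $g_{ww'}$ the data of $X$ hang on $2\ell$
consecutive list cells, so their span is at most $4\ell$. The steps of
$S_{ww'}$ after those of $S_w$ start from $g_w$ with a list of letters
in place of $\Box$. This list contains no data and does not affect
spans. By Lemma~\ref{lem:step},
\[
  \spn_{H_w}(X)\ \le\ b\cdot\spn_{g_w}(X)\ \le\
  b\,\bigl(4\ell+\kappa'(|S_{ww'}|-|S_w|)\bigr).
\]
Since $H_w$ does not depend on $w'$, the expectation of the left-hand
side is at least $s\ell/4$. Summing over all parts gives
$sN/8\le b(2N+\kappa'\eta N)$. This contradicts $s\ge\eta^2$ for large
$n$.
\end{proof}

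\section{Discussion}

Infinitary rewriting shows that a cycle and its unfolding denote the
same term. We have shown that they are nevertheless not interchangeable
as a means of computation. One application of a cyclic fixed point rule
can save a logarithmic factor that no acyclic system recovers.
Theorem~\ref{thr:normal} determines this factor exactly. For evaluators
that run on a pointer machine it is also the largest factor one can
expect, since a heap can be simulated by a balanced tree at logarithmic
cost \cite{pippenger}.

The lower bounds for rewriting concern the rewrite steps of Barendregt
et al.~\cite{barendregt}, in which all sharing comes from the rules.
They do not cover additional steps that merge equal subgraphs
\cite{plump}, or memoising evaluators \cite{yang}.
Theorem~\ref{thr:store} does cover such mechanisms, as long as they are
implemented with pointers in an acyclic store.

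Our results on navigation are less complete than those on normalisation.
We do not know matching upper bounds for Theorems~\ref{thr:store} and
\ref{thr:online}, and both theorems rely on opaque data. We conjecture
that acyclic navigators of linear size need $\Omega(\log n)$ time per
round. It also remains open whether cycles speed up the computation of a
function whose input and output are both plain lists of bits.

\end{document}
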